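# Phase Diagram of a Spin-1 Bose-Einstein Condensate in Twisted Optical Lattices at Arbitrary Depth and Twist Angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twisted spin-dependent optical lattices bring moiré physics to spinor gases. Simulations of a spin-1 condensate suggest that such lattices stabilize phases that the uniform gas lacks, but these were identified point by point, with adjustable thresholds, at one twist angle. We determine the phases of the same Gross-Pitaevskii model analytically, in infinite volume and without thresholds. For antiferromagnetic interaction, we prove that a broken axial symmetry phase separates the polar and antiferromagnetic phases at every lattice depth and every twist angle, commensurate or not. It suffices that the spin interaction be at most 1/26 of the density interaction, as in sodium, and the chemical potential at most seven recoil energies. For ferromagnetic interaction, we find the polar boundary exactly and prove that the lattice produces an antiferromagnetic phase. For shallow lattices we obtain the phase diagram in closed form, together with the sharp moiré patterns that form as the twist angle vanishes.

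## I. INTRODUCTION

Twisting two lattices against each other has become a standard way to design quantum matter [1]. With cold atoms, internal states can play the role of layers [2]. A condensate has been loaded into a twisted pair of square lattices [3], and collisions alone can generate a moiré structure [4].

Li, Guo, Wang and Zhu [5] extended this setting to spin 1, where the uniform gas has ferromagnetic (FM), antiferromagnetic (AFM), polar (P) and broken axial symmetry (BA) phases [6]. They computed trapped ground states at the twist angle $\pi/30$ and labeled each point by comparing its magnetization with a threshold. They found BA regions for antiferromagnetic interaction and AFM regions for ferromagnetic interaction, neither of which occurs in the uniform gas. Whether these are phases of the extended system, and for which depths and angles, was left undecided.

Several other works bear on this question. Ali and Saito showed, variationally and numerically, that component-dependent lattices can mix an immiscible binary condensate [7]. Twisted binary mixtures and droplets were studied in Refs. [8,9]. A three-component state of the antiferromagnetic gas is known when a nonzero magnetization is imposed [10], and Lin and Chern proved its existence in a uniform field [11]. Their method redistributes atoms among components that feel the same potential, so it does not apply to twisted lattices.

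Here we prove that both phases suggested in Ref. [5] exist in the bulk, with no constraint on the magnetization. The main tool is a nonperturbative lower bound on the energy cost of filling two twisted lattices at once. We also show that at a fixed angle the ground state belongs to a single phase, and that sharp patterns of distinct phases emerge in the small-angle limit.

Section II defines the model. Section III classifies its ground states and proves the main theorem. Section IV solves the shallow lattice, and Sec. V concludes. Appendix A treats ferromagnetic interaction, and Appendix B proves three lemmas.

## II. SYSTEM AND MODEL HAMILTONIAN

We use the two-dimensional model of Ref. [5], with the recoil energy $E_r$ and the laser wave number set to one:

$$
\mathcal E=\int d^2r\Big\{\sum_m\big[|\nabla\psi_m|^2+(V_{\rm trap}+U_m)|\psi_m|^2\big]+\frac{C_0}2n^2+\frac{C_1}2|\mathbf f|^2\Big\}.\tag{1}
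$$

Here $n$ and $\mathbf f$ are the number and spin densities. The potentials are $U_0=0$ and $U_{\pm1}=W_\pm+V_0-V_1$, with

$$
W_\pm=-\frac{V_0}{2}\big(\cos2x_1^\pm+\cos2x_2^\pm\big).
$$

The coordinates $x_i^\pm$ are rotated by $\pm\theta/2$, and both lattices have the same detuning $V_1$. By symmetry we take $0<\theta\le\pi/4$. We assume $V_0>0$, $C_0>0$ and $0\ne C_1>-C_0/2$.

Let $-\gamma$ be the band bottom of $-\nabla^2+W_\pm$. In terms of the Mathieu characteristic value, $\gamma=-2a_0(V_0/4)>0$, and $\gamma=V_0^2/16+O(V_0^4)$ at small depth. Set $h_\pm=-\nabla^2+W_\pm+\gamma\ge0$. The positive periodic solution of $h_\pm\phi_\pm=0$ with unit mean square is $\phi_\pm=\varphi(x_1^\pm)\varphi(x_2^\pm)$. With $\chi=\varphi'/\varphi$ and $\mathbf X_\pm=\nabla\ln\phi_\pm$,

$$
\nabla\cdot\mathbf X_\pm+|\mathbf X_\pm|^2=W_\pm+\gamma.\tag{2}
$$

The chemical potential is $\mu_0$. Measured from their band bottom, the $m=\pm1$ components have chemical potential

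$$
\mu_1=\mu_0+\delta,\qquad \delta=V_1-V_0+\gamma.
$$

We take $\mu_0,\mu_1>0$.

Constant phases minimize the kinetic energy, and the relative phase can be chosen to minimize the spin energy at every point [11]. Up to a global phase and a spin rotation about the quantization axis, a minimizer is therefore $(a,z,-\sigma b)$, with $a,z,b\ge0$ and $\sigma=\operatorname{sgn}C_1$. Its magnetization is

$$
f_z=a^2-b^2,\qquad f_+=\sqrt2\,z(a-\sigma b).
$$

For $\Psi=(a,z,b)$ and no trap, the grand-canonical energy density is

$$
\mathcal F=|\nabla\Psi|^2+(W_++\gamma-\mu_1)a^2+(W_-+\gamma-\mu_1)b^2-\mu_0z^2+\frac{C_0}2n^2+\frac{C_1}2|\mathbf f|^2.
$$

A *ground state* is a bounded $\Psi\ge0$ whose energy cannot be lowered by any change on a bounded set. This definition covers incommensurate angles. A ground state solves

$$
\begin{aligned}
\big[h_+-\mu_1+C_0n+C_1(a^2-b^2+z^2)\big]a&=|C_1|z^2b,\\
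\big[h_--\mu_1+C_0n+C_1(b^2-a^2+z^2)\big]b&=|C_1|z^2a,\\
\big[-\nabla^2-\mu_0+C_0n+C_1(a-\sigma b)^2\big]z&=0.
\end{aligned}\tag{3}
$$

We use three standard properties.

*(G1) Compactness.* Equations (3) give $\nabla^2n\ge C_0n^2-Cn$. Thus $n$ is bounded in terms of the parameters, and elliptic estimates [12] bound the derivatives of $\Psi$. Any sequence of ground states with convergent parameters, translated arbitrarily, has a subsequence converging locally to a ground state of the limiting potentials. The same argument for minimizers on growing discs gives existence.

*(G2) Shifts.* A limit of translates of $(W_+,W_-)$ is a pair of shifted lattices, and the original pair is in turn a limit of its translates. If a ground state with certain components vanishing exists for one pair, it therefore exists for the other.

*(G3) Means.* Let $\langle\cdot\rangle$ be the mean over growing discs, along a sequence on which the means used converge, and let $\|u\|^2=\langle u^2\rangle$. Divergences of bounded fields have mean zero. A ground state minimizes $\langle\mathcal F\rangle$ among bounded Lipschitz fields, since gluing in a competitor costs only a boundary term.

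These states describe the center of a weak trap at fixed atom number $N$. Indeed, a local change of the atom number by $\Delta N$ is undone by rescaling $\psi$, which changes the energy by $-\mu_0\Delta N+O(1/N)$. As the trap opens at fixed $\mu_0$, every local limit of trapped minimizers is thus a ground state in our sense.

The P state has $a=b=0$ and $z^2=n_P=\mu_0/C_0$, with energy density $\mathcal F_P=-\mu_0^2/2C_0$. Put $J=C_1n_P$. By Eq. (2), up to a divergence,

$$
\mathcal F-\mathcal F_P=K-\delta(a^2+b^2)+\frac{C_0}2(n-n_P)^2+\frac{C_1}2|\mathbf f|^2,\tag{4}
$$

$$
K=|\nabla z|^2+|\nabla a-a\mathbf X_+|^2+|\nabla b-b\mathbf X_-|^2.
$$

## III. GROUND STATE PHASES IN THE TWISTED LATTICE

### A. Homogeneous phases and their global counterparts

Without a lattice, $-\delta$ is the quadratic Zeeman energy [6]. For $C_1>0$ the gas passes directly from P to AFM at $\delta=0$. For $C_1<0$ it passes from P to BA at $\delta=-2|J|$, and then to FM at $\delta=0$.

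In the lattice, the right-hand sides of Eqs. (3) are nonnegative. By the strong maximum principle, each component is either positive everywhere or identically zero, as in Ref. [11]. If $z>0$ and one of $a,b$ vanishes, Eqs. (3) force the other to vanish. The vacuum is not a ground state, since $\mu_1>0$. This leaves four possibilities:

1. P: only $z$ is nonzero.
2. FM: only $a$ or only $b$ is nonzero.
3. AFM: $a,b>0$ and $z\equiv0$.
4. BA: all three components are positive.

The same classification holds in a trap. A state showing several of the local labels of Ref. [5], with BA among them, is thus a single BA state whose magnetization is small in places.

The next three lemmas are proved in Appendix B.

**Lemma 1 (uniqueness).**

(i) If the P state is a ground state at some $\mu_1$, it is the only one at every smaller $\mu_1$.

(ii) Let $C_1>0$. If $(a,0,b)$ with $\inf a,\inf b>0$ is a ground state at some $\mu_0$, it is the only one at every smaller $\mu_0$.

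(iii) A ground state with one nonzero component is the P state, $(\beta_+,0,0)$ or $(0,0,\beta_-)$. Here $\beta_\pm$ is the positive periodic solution of $[h_\pm+(C_0+C_1)\beta_\pm^2]\beta_\pm=\mu_1\beta_\pm$.

**Lemma 2 (uniform order).**

(i) Suppose that the P state is not a ground state and no ground state has $z\equiv0$. Then in every ground state $a,z,b$ are bounded below by a positive constant, and so is the integral of $|f_+|^2$ over any unit disc.

(ii) For fixed $\mu_1$ and all sufficiently small $\mu_0>0$, every ground state has $z\equiv0$.

(iii) If the FM states are not ground states, every ground state with $z\equiv0$ has $\inf a,\inf b>0$.

**Lemma 3 (single-lattice bounds).** For all $V_0$ and $\theta$,

$$
V_0^2\le16\gamma+2\gamma^2,\qquad \langle\phi_+\phi_-\rangle\ge(1+\gamma/8)^{-2},\qquad \operatorname{Var}\chi^2\le\gamma^2/5.
$$

### B. Phase diagram for antiferromagnetic interaction

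**Theorem 1.** Let $C_1>0$. For every depth and twist angle there are functions $\delta_P(\mu_0)\ge0$ and $\mu_A(\mu_1)>0$ with the following properties.

(a) For $\delta<\delta_P$, the P state is the only ground state.

(b) For $\mu_0<\mu_A$, the ground state is unique and is AFM.

(c) For $\delta>\delta_P$ and $\mu_0>\mu_A$, every ground state is BA, with the uniform bounds of Lemma 2(i).

(d) Case (c) holds whenever

$$
\boxed{\ \frac{C_1}{C_0}\,\frac{4\gamma\mu_0}{16+3\gamma}<\delta\le\frac{\gamma\mu_0}{7\mu_0+50+19\gamma}\ }\tag{5}
$$

If $C_1/C_0\le1/26$ and $\mu_0\le7$, this interval is nonempty for every $V_0>0$, and it separates the P and AFM regions.

The condition covers sodium, with $C_1/C_0\approx0.036$ [13], and the ratio $0.0036$ used in Ref. [5]. It does not involve the twist angle.

*Proof. Step 1: the polar boundary.* Let $\delta_P$ be the supremum of the $\delta$ at which the P state is a ground state. Equation (4) shows that $\delta_P\ge0$, and Lemma 1(i) gives (a).

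At the P state, the part of Eq. (4) quadratic in $(a,b)$ is the form of $\mathcal H-\delta$, where

$$
\mathcal H=\begin{pmatrix}h_++J&-|J|\\-|J|&h_-+J\end{pmatrix}.\tag{6}
$$

This is a twisted-bilayer Hamiltonian in which spin-changing collisions supply the interlayer coupling. Minimality requires $\mathcal H\ge\delta$. Test this with $(\phi_+,\phi_-)$, cut off at a large radius. By Lemma 3,

$$
\delta_P\le J\big(1-\langle\phi_+\phi_-\rangle\big)\le J\,\frac{\gamma(16+\gamma)}{(8+\gamma)^2}\le\frac{4\gamma J}{16+3\gamma}.\tag{7}
$$

*Step 2: the AFM boundary.* At the FM state $(0,0,\beta_-)$, the second variation in $a$ is

$$
L=h_++(C_0-C_1)\beta_-^2-\mu_1.
$$

The equation for $\beta_+$ gives

$$
\langle\beta_+L\beta_+\rangle=(C_0-C_1)\langle\beta_+^2\beta_-^2\rangle-(C_0+C_1)\langle\beta_+^4\rangle.\tag{8}
$$

For $C_1>0$ this is negative by the Cauchy-Schwarz inequality. Hence neither FM state is a ground state.

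Let $\mu_A$ be the supremum of the $\mu_0$ for which some ground state has $z\equiv0$. It is positive by Lemma 2(ii), finite by Step 4, and attained by (G1). Lemmas 2(iii) and 1(ii) give (b). Lemma 2(i) gives (c).

*Step 3: the cost of filling both lattices.* Let $\boldsymbol\xi$ be a bounded vector field with bounded derivatives. Completing a square gives

$$
|\nabla a-a\mathbf X_+|^2\ge2a\,\boldsymbol\xi\cdot(a\mathbf X_+-\nabla a)-a^2|\boldsymbol\xi|^2.
$$

Treat $b$ and $z$ in the same way, add, and integrate by parts:

$$
\langle K\rangle\ge\big\langle2\boldsymbol\xi\cdot(a^2\mathbf X_++b^2\mathbf X_-)+n(\nabla\cdot\boldsymbol\xi-|\boldsymbol\xi|^2)\big\rangle.\tag{9}
$$

This is a multicomponent form of the classical vector-field bound for a lowest eigenvalue [14].

Now let $z\equiv0$, and choose $\boldsymbol\xi=t(\mathbf X_++\mathbf X_-)$ with $0\le t\le1$. Put $D=|\mathbf X_+|^2-|\mathbf X_-|^2$. By Eq. (2), the coefficients of $a^2$ and $b^2$ in Eq. (9) are $F\pm tD$, where

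$$
F=t\big[W_++W_-+2\gamma+2(1-t)\,\mathbf X_+\cdot\mathbf X_--t(|\mathbf X_+|^2+|\mathbf X_-|^2)\big].
$$

Therefore $\langle K\rangle\ge\langle n(F-t|D|)\rangle$.

No two of the four lattice axes are parallel. Periodic functions of two different coordinates $x_i^\pm$ are thus uncorrelated, even at commensurate angles. We also have $\langle\chi\rangle=0$, and $\langle|\mathbf X_\pm|^2\rangle=\gamma$ by Eq. (2). It follows that

$$
\langle\mathbf X_+\cdot\mathbf X_-\rangle=0,\qquad\|\mathbf X_+\cdot\mathbf X_-\|^2\le\langle|\mathbf X_+|^2|\mathbf X_-|^2\rangle=\gamma^2,\qquad\|W_++W_-\|^2=V_0^2/2,
$$

$$
\|D\|^2=\operatorname{Var}(|\mathbf X_+|^2+|\mathbf X_-|^2)=4\operatorname{Var}\chi^2\le(0.9\gamma)^2.
$$

The triangle inequality and Lemma 3 then yield

$$
\langle F\rangle=2\gamma t(1-t),\qquad\operatorname{Var}F\le t^2\Big(\frac{V_0}{\sqrt2}+2\gamma\Big)^2\le t^2\Big(\frac32V_0^2+6\gamma^2\Big)\le t^2(24\gamma+9\gamma^2).\tag{10}
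$$

*Step 4: exclusion of $z\equiv0$.* Suppose that a ground state has $z\equiv0$. Use (G3), drop the nonnegative spin energy, and minimize pointwise over $n$:

$$
-\frac{\mu_0^2}{2C_0}\ge\langle\mathcal F\rangle\ge\Big\langle\frac{C_0}2n^2-(\mu_1-F+t|D|)\,n\Big\rangle\ge-\frac{\|\mu_1-F+t|D|\,\|^2}{2C_0}.
$$

At $t=0$ this gives $\mu_1\ge\mu_0$, so $\mu_A\le\mu_1$. If $\gamma t\le\mu_0/10$, then $\mu_1-\langle F\rangle\ge0.8\mu_0$, and

$$
\mu_0\le\|\mu_1-F\|+0.9\gamma t\le\mu_1-\langle F\rangle+\frac{\operatorname{Var}F}{1.6\mu_0}+0.9\gamma t.
$$

Inserting Eq. (10), we find

$$
\delta\ge1.1\gamma t-\frac{\gamma t^2M}{\mu_0},\qquad M=2\mu_0+15+5.625\gamma.
$$

The choice $t=0.55\mu_0/M$ satisfies $t\le1$ and $\gamma t\le\mu_0/10$. It gives

$$
\delta\ge\frac{0.3025\,\gamma\mu_0}{M}>\frac{\gamma\mu_0}{7\mu_0+50+19\gamma}.
$$

Together with Eq. (7), this proves Eq. (5). For $C_1/C_0\le1/26$, the interval is nonempty if $4(7\mu_0+50+19\gamma)<26(16+3\gamma)$. This reads $28\mu_0<216+2\gamma$, which holds for $\mu_0\le7$. ∎

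By (G1), the absence of polar and $z\equiv0$ ground states persists under small changes of the parameters. The BA phase therefore survives slightly unequal detunings.

The theorem also limits the local density approximation invoked in Ref. [5]. Applied pointwise, that approximation puts $m=\pm1$ atoms into the wells as soon as $V_1>0$. In fact the ground state is exactly polar for all $V_1<V_0-\gamma$, which is $7.18$ at $V_0=15$. A small angle does not repair this, because the potentials still vary on the lattice scale.

## IV. SHALLOW LATTICES AND SHARP PHASE PATTERNS

The quantity that does vary slowly at small angles is the stacking of the two lattices. We describe it by

$$
S(\mathbf r)=\tfrac12\sum_{i=1,2}\cos2(x_i^+-x_i^-),
$$

which equals $1$ where the wells coincide and $-1$ where they are staggered.

Choose the unit of density so that $n_P=1$. For a nonnegative unit spinor $\zeta$ with populations $\rho_\pm=\zeta_{\pm1}^2$, define

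$$
e_S(\zeta)=-\delta(\rho_++\rho_-)+\kappa(\rho_+^2+\rho_-^2+2S\rho_+\rho_-)+\frac J2|\mathbf f(\zeta)|^2,\qquad\kappa=\frac{\gamma\mu_0}{\mu_0+2}.\tag{11}
$$

The term in $\kappa$ is a lattice-induced repulsion, of the kind found for binary mixtures in Ref. [7].

**Theorem 2.** Let $V_0\to0$ with $\mu_0$, $\delta/\gamma$ and $J/\gamma$ fixed. If $\theta/V_0\to0$, let $S=S(\mathbf r)$ in Eq. (11). If $V_0/\theta\to0$, let $S=0$. In both cases every ground state satisfies

$$
\langle\mathcal F\rangle-\mathcal F_P=\big\langle\min e_S\big\rangle+o(\gamma),\qquad\big\langle e_S(\Psi/\sqrt n)-\min e_S\big\rangle=o(\gamma).
$$

Thus, outside a vanishing fraction of the area, the local spinor approaches the minimizers of $e_S$.

*Proof.* Put $\eta=n-1$ and $\mathbf Y_\pm=-\nabla W_\pm/4$. Then $\nabla\cdot\mathbf Y_\pm=W_\pm$, and perturbation theory gives $\mathbf X_\pm=\mathbf Y_\pm+O(V_0^2)$. Comparison with the P state in Eq. (4) gives $\langle|\nabla\Psi|^2+\eta^2\rangle=O(V_0^2)$.

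Let $\mathbf Z=a^2\mathbf Y_++b^2\mathbf Y_-$ and $w=a^2W_++b^2W_-$, so that $\nabla\cdot\mathbf Z=w+O(V_0|\nabla\Psi|)$. Use Eq. (9) with $\boldsymbol\xi=t\mathbf Z$, note that $\langle n\nabla\cdot\boldsymbol\xi\rangle=\langle\eta\nabla\cdot\boldsymbol\xi\rangle$, and minimize over $\eta$:

$$
\Big\langle K+\frac{\mu_0}2\eta^2\Big\rangle\ge(2t-t^2)\langle|\mathbf Z|^2\rangle-\frac{t^2}{2\mu_0}\langle w^2\rangle+O(V_0^3).\tag{12}
$$

Integration by parts shows that any polynomial in $\Psi$, multiplied by $e^{i\mathbf p\cdot\mathbf r}$, has mean $O(V_0/|\mathbf p|)$. The nonzero wave vectors in products of $W_\pm$ or $\mathbf Y_\pm$ have length above one, except possibly those of $S(\mathbf r)$, which have length $4\sin(\theta/2)$. With $T=a^4+b^4+2S(\mathbf r)a^2b^2$, we obtain

$$
\langle|\mathbf Z|^2\rangle=\gamma\langle T\rangle+O(V_0^3),\qquad\langle w^2\rangle=4\gamma\langle T\rangle+O(V_0^3).
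$$

In the first relation we replaced a factor $\cos\theta$ in front of $S$ by one, at a cost $O(\theta V_0^3)$. When $V_0/\theta\to0$, the whole $S$ term is $O(V_0^3/\theta)$ and can be dropped.

For $t=\mu_0/(\mu_0+2)$, the right side of Eq. (12) is $\kappa\langle T\rangle+O(V_0^3)$. Replacing $\Psi$ by $\Psi/\sqrt n$ costs $O(V_0^3)$. Hence

$$
\langle\mathcal F\rangle-\mathcal F_P\ge\langle e_S(\Psi/\sqrt n)\rangle+o(\gamma).
$$

For the upper bound, take $\zeta$ to be a constant minimizer when $S=0$. Otherwise take a smooth function of $S(\mathbf r)$ that minimizes $\langle e_S\rangle/\gamma$ to within any fixed tolerance. In both cases $\nabla\zeta=o(V_0)$. Build $w$, $\mathbf Z$ and $T$ from $\zeta$, and use the trial state

$$
\Psi_m=\zeta_m\big[1+(tw-W_m)/4\big],
$$

where $W_{\pm1}=W_\pm$ and $W_0=0$. It has $K=t^2|\mathbf Z|^2+o(\gamma)$ and $\eta=(t-1)w/2+O(V_0^2)$. These contribute

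$$
\gamma\langle T\rangle\big[t^2+\mu_0(1-t)^2/2\big]=\kappa\langle T\rangle
$$

to leading order. By (G3) the two bounds match, which proves both statements. ∎

The minimization of $e_S$ is elementary. Write $\rho=\rho_++\rho_-$ and $k_\pm=\kappa(1\pm S)$.

For $J>0$ we have $e_S\ge-\delta\rho+k_+\rho^2/2$, with equality when $\rho_+=\rho_-$. The state is P for $\delta\le0$, BA with $\rho=\delta/k_+$ for $0<\delta<k_+$, and AFM for $\delta\ge k_+$. At a fixed angle the limiting BA window is therefore $0<\delta<\kappa$. At small angles and $0<\delta<2\kappa$, BA domains fill the set $S>\delta/\kappa-1$ and AFM domains fill the rest.

For $J=-j<0$, put $G=2\sqrt{\rho_+\rho_-}\in[0,\rho]$. Then

$$
e_S=-(\delta+j)\rho+\Big(\kappa+\frac j2\Big)\rho^2+\frac{j-k_-}2G^2-j(1-\rho)G.
$$

The optimal $G$ equals $\rho$, unless $j>k_-$ and $\rho>j/(2j-k_-)$. On the branch $G=\rho$,

$$
e_S=-(\delta+2j)\rho+\tfrac12(k_++4j)\rho^2.
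$$

On the other branch $G=j(1-\rho)/(j-k_-)$. There the energy has curvature $(jk_+-2\kappa k_-)/(j-k_-)$ in $\rho$, and slope $2\kappa-\delta$ at the FM point $\rho=1$. If the curvature is negative, the transition is found by equating the minimum of the first branch with the FM energy $-\delta+\kappa-j/2$.

In every case P gives way to BA at $\delta=-2j$. The later transitions are:

| Range | Transitions as $\delta$ increases |
|---|---|
| $j<k_-$ | BA to AFM at $k_++2j$ |
| $j>k_-$ and $jk_+<2\kappa k_-$ | BA to FM at $k_++2j-\sqrt{(k_++4j)(j-k_-)}$, first order |
| $jk_+>2\kappa k_-$ | BA to tilted BA at $j(k_++2k_-)/(2j-k_-)$, then to FM at $2\kappa$ |

The tilted phase has a spontaneous $f_z\neq0$. A similar phase occurs in periodically driven spinor gases [15].

For example, take $j<\kappa$ and $2\kappa<\delta<2\kappa+j$ at a small angle. Each moiré cell then has an FM core around $S=1$, a BA ring, and an AFM exterior. On the other hand, the P and FM energies do not depend on $S$. In this limit the four phases therefore cannot share a cell unless those two energies coincide.

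## V. CONCLUSION

We have shown that twisted spin-dependent lattices create bulk phases that the uniform spin-1 gas does not have. For antiferromagnetic interaction of realistic strength, a lattice of any depth and angle replaces the direct P to AFM transition by a BA phase, with the explicit window (5). For ferromagnetic interaction, the lattice stabilizes the AFM phase, and the polar boundary is a twisted-bilayer band edge (Appendix A). Sharp phase patterns arise at small angles and are governed by the stacking.

All results concern mean-field theory, and the constants in Eq. (5) are not optimal. We have not determined whether the BA ground state is unique up to symmetry, or the order of the transitions at finite depth for $C_1>0$. We have not treated the quench dynamics of Ref. [5].

## APPENDIX A: FERROMAGNETIC INTERACTION

**Theorem 3.** Let $-C_0/2<C_1<0$, and let $\lambda$ be the bottom of the spectrum of $\mathcal H$ in Eq. (6).

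(a) For $\delta<\lambda$, the P state is the only ground state. For $\lambda<\delta\le\lambda+|J|/4$, every ground state is BA.

(b) Fix $\mu_1$. The ratio $R=\langle\beta_+^4\rangle/\langle\beta_+^2\beta_-^2\rangle$ exceeds one and is independent of $C_0$ and $C_1$. If $|C_1|/C_0<(R-1)/(R+1)$, no ground state is FM, and every ground state is AFM for sufficiently small $\mu_0>0$. At incommensurate angles the same conclusion holds if

$$
\frac{|C_1|}{C_0}<\frac{\gamma}{2(\mu_1+2+\gamma)}.\tag{A1}
$$

The angle $\pi/30$ is incommensurate. For $^{87}$Rb, with $|C_1|/C_0\approx0.005$ [16], Eq. (A1) holds for all $V_0\ge1$ when $\mu_1\le2$.

*Proof.* (a) With $A=z^2-2ab$, we have $|\mathbf f|^2=n^2-A^2$ and $n-A=(a+b)^2$. Equation (4) becomes

$$
\mathcal F-\mathcal F_P=\big[K-|J|(a+b)^2-\delta(a^2+b^2)\big]+\frac{C_0+C_1}2(n-n_P)^2+\frac{|C_1|}2(A-n_P)^2.
$$

The bracket is $|\nabla z|^2$ plus the form of $\mathcal H-\delta$. Thus the P state is a ground state for $\delta\le\lambda$, and it is unstable for $\delta>\lambda$. Lemma 1(i) gives uniqueness.

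If $z\equiv0$, then $A\le0$. With $\epsilon=\delta-\lambda$, minimizing over $n$ gives

$$
\langle\mathcal F\rangle-\mathcal F_P\ge-\epsilon n_P-\frac{\epsilon^2}{2(C_0+C_1)}+\frac{|J|n_P}2.
$$

This is positive for $0<\epsilon\le|J|/4$, which contradicts (G3). Lemma 2(i) now applies.

(b) Rescaling shows that $(C_0+C_1)\beta_\pm^2$ does not depend on the interactions. Since $W_+\not\equiv W_-$, we have $\beta_+\not\equiv\beta_-$, and so $R>1$. The first condition makes Eq. (8) negative.

For the second condition, put $n=\beta_-^2$ and $g=(C_0+C_1)\langle n\rangle$. The equation for $\beta_-$ gives

$$
\mu_1\langle n\rangle=\langle K\rangle+(C_0+C_1)\langle n^2\rangle.
$$

Equation (9) with $\boldsymbol\xi=t\mathbf X_-$ gives $\langle K\rangle\ge\langle n\tilde F\rangle$, where $\tilde F=t(W_-+\gamma)+t(1-t)|\mathbf X_-|^2$. Its mean is $\gamma t(2-t)$. By Lemma 3, $\operatorname{Var}\tilde F\le2t^2\gamma(4+\gamma)$ for $0\le t\le1$. Completing the square in $n-\langle n\rangle$ and choosing $t=2g/(2g+4+\gamma)$, we get

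$$
\mu_1-g\ge\gamma t(2-t)-\frac{t^2\gamma(4+\gamma)}{2g}=\frac{2\gamma g}{2g+4+\gamma}\ge\frac{2\gamma g}{2\mu_1+4+\gamma}.
$$

At incommensurate angles $\langle\phi_+^2n\rangle=\langle n\rangle$, so

$$
\langle\phi_+L\phi_+\rangle=\frac{2|C_1|g}{C_0+C_1}-(\mu_1-g).
$$

This is negative under Eq. (A1). Under either condition the FM states are unstable, and Lemma 2(ii) and (iii) finish the proof. ∎

Part (a) also gives a sharp pattern at arbitrary depth. Its proof does not use the angle, so it applies to two parallel lattices with relative shift $\mathbf s$. Their threshold obeys $\lambda(\mathbf s)\ge-2|J|$, because the form of $\mathcal H+2|J|$ is $(a,h_+a)+(b,h_-b)+|J|\int(a-b)^2$. Equality requires $\phi_+=\phi_-$, that is, coinciding lattices.

By (G1), as $\theta\to0$ the twisted ground states near a point of stacking $\mathbf s$ converge, along subsequences, to ground states of this shifted problem. For $\delta$ slightly above $-2|J|$, the limit therefore consists of BA islands in a polar background, bounded by the curves $\lambda(\mathbf s)=\delta$.

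## APPENDIX B: PROOFS OF THE LEMMAS

*Lemma 1.* Let $\Psi^*$ be the candidate state. In case (iii) we restrict to the scalar problem, where $\beta_\pm$ is obtained by minimizing on one lattice cell. Define

$$
\mathcal D[v]=\mathcal F[\Psi^*+v]-\mathcal F[\Psi^*]-2\nabla\cdot\sum_mv_m\nabla\Psi_m^*.
$$

By Eqs. (3), $\mathcal D[v]=|\nabla v|^2+O(|v|^2)$ for bounded $v$.

Let $v$ have compact support, with $\Psi^*+v\ge0$, and put $I=\int\mathcal D[v]$. Split $v$ into the components $v_{\rm o}$ that are occupied in $\Psi^*$ and the components $v_{\rm e}$ that are empty. Minimality at the larger chemical potential gives $I\ge\epsilon\int|v_{\rm e}|^2$. Factoring $\Psi^*_m$ out of each occupied component, as in Ref. [17], gives

$$
I\ge\int\Big\{\sum_{m\ \rm occupied}(\Psi_m^*)^2\big|\nabla(v_m/\Psi_m^*)\big|^2+\mathcal Q-C|v_{\rm e}|^2\Big\}.
$$

Here $\mathcal Q$ is the interaction energy evaluated on the changes of the occupied densities. It is positive definite in all three cases. Each density change has modulus at least $|v_m|\inf\Psi_m^*$, so $\mathcal Q\ge\epsilon|v_{\rm o}|^2$. Combining these bounds with $I\ge\int(|\nabla v|^2-C|v|^2)$ yields

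$$
I\ge\epsilon'\int(|v|^2+|\nabla v|^2).
$$

We finish with a hole-filling argument [18]. Let $\Psi^*+u$ be any ground state, and let $H(r)$ be the integral of $|u|^2+|\nabla u|^2$ over the disc $B_r$. Let the cutoff $\tau$ equal one on $B_r$ and zero outside $B_{r+1}$. Minimality of $\Psi^*+u$ gives

$$
\int_{B_{r+1}}\mathcal D[u]\le\int_{B_{r+1}}\mathcal D[(1-\tau)u]\le C\,[H(r+1)-H(r)].
$$

The densities $\mathcal D[u]$ and $\mathcal D[\tau u]$ agree on $B_r$. Hence

$$
\epsilon'H(r)\le\int\mathcal D[\tau u]\le C'[H(r+1)-H(r)].
$$

Thus $H$ either vanishes or grows exponentially. Since $H(r)=O(r^2)$, we conclude that $u=0$. ∎

*Lemma 2.* Suppose that a component tends to zero along a sequence of points. Translate these points to the origin and use (G1). That component vanishes at a point in the limit, hence identically. By (G2), a ground state lacking that component exists for the original lattices.

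In case (i), such a state either has $z\equiv0$ or, by Lemma 1(iii), is the P state. Both are excluded. In case (iii) it is an FM state or the vacuum, and both are excluded.

The bound on $f_+$ in (i) is now immediate for $C_1<0$. If it failed for $C_1>0$, some limit would have $a=b>0$ on a disc. Equations (3) would then give $W_+=W_-$ on that disc, and everywhere by analyticity. This is impossible for twisted lattices.

For (ii), the vacuum is not a ground state, so the same limiting argument gives $n\ge\epsilon>0$ uniformly for $0\le\mu_0\le1$. Since $(a-\sigma b)^2\le2n$, the last of Eqs. (3) gives

$$
\nabla^2z\ge\big[\epsilon\min(C_0,C_0+2C_1)-\mu_0\big]z.
$$

For small $\mu_0$ the coefficient is positive, and a bounded $z\geq0$ must vanish. ∎

*Lemma 3.* Write $\varphi=\sum_lp_le^{2ilx}$. The sequence $p$ is the zero mode of the nonnegative form

$$
\mathcal B[u]=\sum_l\Big[\Big(4l^2+\frac\gamma2\Big)u_l^2-\frac{V_0}2u_lu_{l+1}\Big].
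$$

The off-diagonal entries are negative, so $p_l=p_{-l}>0$. The coefficients obey

$$
(4l^2+\gamma/2)\,p_l=\tfrac14V_0(p_{l-1}+p_{l+1}).
$$

The cases $l=0$ and $l=1$ give $\gamma p_0=V_0p_1$ and $(4+\gamma/2)p_1\ge V_0p_0/4$. These imply the first bound.

Next multiply the recurrence by $p_l$ and sum over $l\ge1$. With $u_l=p_{l+1}$ for $l\ge0$ and $u_l=0$ otherwise,

$$
\frac\gamma4p_0^2=\mathcal B[u]+\sum_{l\ge0}(8l+4)u_l^2\ge4\sum_{l\ge1}p_l^2.
$$

Normalization then gives $p_0^{-2}\le1+\gamma/8$. All Fourier coefficients of $\phi_\pm$ are positive, so $\langle\phi_+\phi_-\rangle\ge p_0^4$ at every angle. This is the second bound.

For the third, put $y=-\chi$ on $[0,\pi/2]$. It vanishes at both ends and satisfies

$$
y''=2yy'-V_0\sin2x.
$$

This equation excludes an interior minimum, so $y\ge0$. The function $s=y''$ also vanishes at both ends, and

$$
s''=6y's+2ys'+4V_0\sin2x.
$$

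At a positive interior maximum of $s$, the first equation would give $y'>0$, and the second would then give $s''>0$. This is a contradiction, so $y$ is concave.

Berwald's inequality [19] states that, for a nonnegative concave function on an interval, $[(q+1)\langle y^q\rangle]^{1/q}$ is nonincreasing in $q>0$. Hence $\langle\chi^4\rangle\le\frac95\langle\chi^2\rangle^2$. Since $\langle\chi^2\rangle=\gamma/2$, we obtain $\operatorname{Var}\chi^2\le\gamma^2/5$. ∎

## REFERENCES

[1] Y. Cao *et al.*, Nature **556**, 43 (2018).

[2] A. González-Tudela and J. I. Cirac, Phys. Rev. A **100**, 053604 (2019).

[3] Z. Meng *et al.*, Nature **615**, 231 (2023).

[4] J.-H. Zeng, Q. Zhu, and L. He, arXiv:2405.20732; R. Tian *et al.*, arXiv:2407.21466.

[5] T.-T. Li, Z.-H. Guo, X.-N. Wang, and Q. Zhu, arXiv:2412.14731.

[6] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[7] A. Ali and H. Saito, arXiv:2309.14728.

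[8] A. Ali, P. Zhang, H. Saito, and Y.-C. Zhang, arXiv:2602.13129.

[9] T. Luo, J. Zhang, and X. Cui, arXiv:2609.28913.

[10] W. Zhang, S. Yi, and L. You, New J. Phys. **5**, 77 (2003); D. Jacob *et al.*, Phys. Rev. A **86**, 061601(R) (2012).

[11] L. Lin and I-L. Chern, arXiv:1102.0832 and arXiv:1302.0279.

[12] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).

[13] S. Knoop *et al.*, Phys. Rev. A **83**, 042704 (2011).

[14] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).

[15] K. Fujimoto and S. Uchino, arXiv:1901.09386.

[16] E. G. M. van Kempen *et al.*, Phys. Rev. Lett. **88**, 093201 (2002).

[17] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[18] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[19] L. Berwald, Acta Math. **79**, 17 (1947).
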